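\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{alg}[theorem]{Algorithm}
\newtheorem{ex}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\M}{\mathfrak{M}}
\DeclareMathOperator{\mlt}{mlt}
\DeclareMathOperator{\gcr}{gcr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\spn}{span}

\title{An algebraic criterion that determines the maximum likelihood
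threshold to within one observation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The maximum likelihood threshold of a graph is the least sample size for
which the maximum likelihood estimator in its Gaussian graphical model exists
almost surely. Uhler's elimination criterion bounds this number from above,
but the bound can be quadratically too large. We give a criterion whose bound
is never worse and, for every graph, exceeds the threshold by at most one. It
is evaluated by a randomized algorithm with polynomially many operations on
real numbers. The main tool is an algebra structure on the equilibrium
stresses of a generic sample.
\end{abstract}

\section{Introduction}

Gaussian graphical models, which go back to Dempster~\cite{Dempster}, are
routinely fitted to data with far more variables than observations. In this
regime the maximum likelihood estimator (MLE) need not exist. The least number
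of observations for which it exists with probability one is the
\emph{maximum likelihood threshold} $\mlt(G)$ of the underlying graph $G$. How
accurately can this number be found by an efficient computation?

Simulation does not answer the question, because the MLE may fail to exist on
an open set of tiny probability. For two observations of independent variables
on the $m$-cycle, this probability is $2/(m-1)!$ \cite{Buhl}. Uhler's
elimination criterion \cite[Theorem~3.3]{Uhler} avoids the problem by
replacing positive definiteness with an algebraic condition. It gives an upper
bound for $\mlt(G)$, now called the \emph{generic completion rank} $\gcr(G)$,
which can be computed from one random sample \cite{GS}. However, Blekherman and
Sinn~\cite{BS} showed that $\gcr(G)$ can be of the order of $\mlt(G)^2$. On
$K_{1000,1000}$ the elimination criterion asks for $1000$ observations, whereas
$63$ suffice. The complexity of computing $\mlt(G)$ is stated as an open
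problem in~\cite{BDG1}.

In this paper we reduce the error to a single observation. For every graph $G$
we compute, with polynomially many operations on real numbers, an integer $\mu$
such that
\[
\mlt(G)\le\mu\le\min\{\gcr(G),\,\mlt(G)+1\}.
\]
To our knowledge, no efficient method was known to approximate $\mlt(G)$ even
within a constant factor. We do not decide in general whether $\mlt(G)$ equals
$\mu$ or $\mu-1$.

The paper is structured as follows. Section~\ref{sec:completion} expresses
existence of the MLE in terms of stresses and reviews earlier work. In
Section~\ref{sec:geometry} we introduce a class of models suited to induction,
and show that after a closure operation their stresses form the symmetric part
of an algebra. Section~\ref{sec:criterion} contains the criterion and the main
result, Theorem~\ref{thm:main}. The two propositions behind its correctness are
proved in Sections~\ref{sec:empty} and~\ref{sec:large}, and the operation count
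in Section~\ref{sec:computation}.

\section{Matrix completion and stresses}\label{sec:completion}

Let $G$ be a graph on $[m]=\{1,\dots,m\}$, and let $\cL_G$ be the space of
symmetric $m\times m$ matrices that vanish at the nonedges of $G$. The diagonal
is unrestricted. The model consists of the centered normal distributions with
concentration matrix in $\cL_G$. We write $n$ observations as the columns of a
matrix $X\in\R^{m\times n}$. A \emph{stress} of $X$ is a matrix $K\in\cL_G$
with $KX=0$. We abbreviate positive semidefinite by PSD and put
$\langle A,B\rangle=\tr(A^TB)$. The following fact is well known
\cite{BS,BDG1}.

\begin{lem}\label{lem:dual}
The MLE fails to exist for $X$ if and only if $X$ has a nonzero PSD stress.
\end{lem}

\begin{proof}
By Dempster's theorem \cite[Theorem~2.1]{Uhler}, the MLE exists if and only if
$XX^T+\cL_G^\perp$ contains a positive definite matrix. By separation, this
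fails if and only if $\langle K,XX^T\rangle\le0$ for some nonzero PSD matrix
$K\in\cL_G$. For such $K$ the inequality is equivalent to $KX=0$.
\end{proof}

The stresses of $X$ form the cokernel of the differential of the map that
sends $X$ to the projection of $XX^T$ onto $\cL_G$. So Uhler's elimination
ideal $I_{G,n}$ is zero exactly when a generic sample of size $n$ has no
nonzero stress at all. The least such $n$ is $\gcr(G)$, and the elimination
criterion is the inequality $\mlt(G)\le\gcr(G)$.

Gross and Sullivant~\cite{GS} described $\gcr(G)$ by independence in rigidity
matroids. Bernstein, Dewar, Gortler, Nixon, Sitharam and Theran~\cite{BDG1}
proved that $\mlt(G)\ge d+2$ if $G$ has a subgraph on at least $d+2$ vertices
that is globally rigid in $\R^d$. Their bound rests on theorems of Gortler,
Healy and Thurston~\cite{GHT} and of Connelly, Gortler and Theran~\cite{CGT}.
The threshold is known for complete bipartite graphs~\cite{BS}, and it equals
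$\gcr(G)$ in several cases, including $\gcr(G)\le4$ and $m\le9$
\cite{BDG1,BDG2}. See \cite{Bernstein,HKS} for recent accounts.

\section{Geometry of stresses in block models}\label{sec:geometry}

Our criterion repeatedly replaces a model by one with fewer constraints. The
new models need not come from graphs, so we work in a larger class.

Let $\D_1,\D_2,\dots$ be finitely many algebras, each equal to $\R$,
$\mathbb C$ or $\mathbb H$, and let $\Gamma$ be the product of their groups of
elements of norm one. A \emph{module} is a direct sum $V=\bigoplus_iV^i$ of
finite-dimensional left $\D_i$-vector spaces, called its \emph{layers}, with a
$\Gamma$-invariant real inner product. We write $\Hom$, $\End$ and $\Sym$ for
the spaces of linear maps, endomorphisms and symmetric endomorphisms
\emph{that commute with $\Gamma$}. Such maps preserve layers. Their transposes
and Moore--Penrose inverses $K^+$ also commute with $\Gamma$. Dimensions, ranks
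and traces are real unless stated otherwise. For a submodule $H\subseteq V$ we
regard $\Sym(H)$ as a subspace of $\Sym(V)$. The orthogonal projection of
$A\in\Sym(V)$ onto this subspace is the \emph{compression} of $A$ to $H$.

\begin{defn}\label{def:model}
A \emph{block model} $\M$ consists of a group $\Gamma$ as above and
\begin{enumerate}
\item[(i)] an orthogonal sum of modules $V=\bigoplus_{v\in[m]}V_v$, with
projections $p_v$ onto the blocks $V_v$;
\item[(ii)] a module $W$ into which every $V_v$ can be embedded;
\item[(iii)] a set $F$ of unordered pairs $vw$ with $v\ne w$, and for each of
them a nonzero $C_{vw}\in\Sym(V)$ with $C_{vw}=p_vC_{vw}p_w+p_wC_{vw}p_v$.
\end{enumerate}
A \emph{sample of size $n$} is a map $X\in\Hom(W^n,V)$. We put
\[
\cL_F=\{K\in\Sym(V):\langle C_e,K\rangle=0\text{ for }e\in F\},\qquad
\cS_F(X)=\{K\in\cL_F:KX=0\},
\]
and call the elements of $\cS_F(X)$ \emph{stresses}. The model \emph{fails at
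$n$} if the samples of size $n$ with a nonzero PSD stress form a set of
positive Lebesgue measure.
\end{defn}

A graph gives the block model with $\Gamma=\{\pm1\}$ and $V_v=W=\R$, in which
$F$ is the set of nonedges and $\cL_F=\cL_G$. By Lemma~\ref{lem:dual}, it fails
at $n$ if and only if $n<\mlt(G)$.

From now on we fix $n\geq 1$ and assume that $\M$ is \emph{proper}, meaning
that a generic sample $X$ of size $n$ is injective and that $H=H(X)=\ker X^T$
is nonzero. For a graph this says $n<m$. \emph{Generic} means outside a closed,
nowhere dense semialgebraic set. All spaces that we attach to $X$ depend
semialgebraically on $X$. So near a generic sample they have constant dimension
and vary smoothly~\cite{BCR}. Spaces defined by linear algebra alone, such as
$\cS_F(X)$, depend rationally on $X$ and have the same dimension for all
generic $X$.

Let $X$ be generic. Given $E\in\Hom(W^n,V)$, each stress $K$ extends to a
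smooth family of stresses of $X+tE$. Denoting derivatives at $t=0$ by a dot,
we have
\begin{equation}\label{eq:variation}
\dot K\in\cL_F,\qquad \dot KX=-KE.
\end{equation}
Define the shared kernel $Y$ and the space $\cQ_F(X)$ by
\[
Y=\bigcap_{K\in\cS_F(X)}\ker K,\qquad
\cQ_F(X)=\Bigl\{A=\sum_{e\in F}a_eC_e:\ \im A\subseteq Y\Bigr\}.
\]
Let $F^*$ be the set of $e\in F$ such that $a_e\ne0$ for some $A\in\cQ_F(X)$.
This set is the same for all generic $X$. We call $F$ \emph{closed} if $F^*=F$.
The sequence $F\supseteq F^*\supseteq F^{**}\supseteq\cdots$ ends in a closed
set $\bar F$, the \emph{closure} of $F$. Note that the closure has fewer
constraints. For a graph it adds edges, and each step is a version of adding
the stress-linked pairs of Garamv\"olgyi~\cite{Gar}.

For a stress $K$ put
\[
\cS_K=\{K_1\in\cS_F(X):\im K_1\subseteq\im K\},\qquad
\cN_K=\spn\{K_1K^+K_2\cdots K^+K_r:\ r\ge1,\ K_j\in\cS_K\}.
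\]

\begin{theorem}[Stress algebra]\label{thm:algebra}
Let $F$ be closed, let $X$ be generic and let $K\in\cS_F(X)$. Then
\begin{equation}\label{eq:support}
\tr(C_{vw}\,p_vNp_w)=0\qquad\text{for all }N\in\cN_K\text{ and }vw\in F.
\end{equation}
In particular, the symmetric elements of $\cN_K$ are exactly the stresses in
$\cS_K$.
\end{theorem}

\begin{proof}
Let $\Pi$ be the orthogonal projection onto $Y$. Put $\varphi(E)=\dot\Pi\Pi$,
where the derivative is taken along $X+tE$. Differentiating $\Pi X=X$ and
$K_1\Pi=0$, for a stress $K_1$, gives
\begin{equation}\label{eq:phi}
\varphi(E)X=(I-\Pi)E,\qquad K_1\varphi(E)=-\dot K_1\Pi.
\end{equation}
Let $g=I+tp_v$. The map $L\mapsto g^{-1}Lg^{-1}$ preserves $\cL_F$, so the
shared kernel of $gX$ is $gY$. Differentiating $\Pi(gX)\,g\,\Pi=g\,\Pi$ gives
\begin{equation}\label{eq:torus}
\varphi(p_vX)=(I-\Pi)p_v\Pi.
\end{equation}

Call $N\in\End(V)$ \emph{admissible} if $N\Pi=\Pi N=0$ and for each $E$ there
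is an $L\in\cL_F$ with $L\Pi=N\varphi(E)$. By (\ref{eq:phi}), stresses are
admissible, and any such $L$ satisfies $LX=NE$.

Let $N$ be admissible with $\im N\subseteq\im K$, and let $K_1\in\cS_K$. We
claim that $K_1K^+N$ is admissible. Given $E$, put $E'=K^+NE$, so that
$KE'=NE$. Choose $L,L'\in\cL_F$ with $L\Pi=N\varphi(E)$ and
$L'\Pi=K\varphi(E')$. Then $(L-L')X=0$. So $L-L'$ is a stress, and
$L\Pi=L'\Pi$. Therefore
\[
K_1K^+N\varphi(E)=K_1K^+K\varphi(E')=K_1\varphi(E'),
\]
and the claim follows because $K_1$ is admissible. By induction, every
$N\in\cN_K$ is admissible.

Now let $N\in\cN_K$ and $vw\in F$. Choose $L\in\cL_F$ with
$L\Pi=N\varphi(p_wX)$, and note that $\Pi L\Pi=0$. Since $F$ is closed, there
is an $A\in\cQ_F(X)$ with $a_{vw}\ne0$. Extend it smoothly in the direction
$E=p_vX$. Then $\dot A\perp\cL_F$, and $A=\Pi A\Pi$ gives
$\dot A=\varphi(E)A+A\varphi(E)^T+\Pi\dot A\Pi$. Using (\ref{eq:torus}), we
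obtain
\[
0=\tfrac12\langle\dot A,L\rangle
=\tr\bigl(\varphi(p_vX)^TN\varphi(p_wX)A\bigr)
=\tr(p_vNp_wA)=a_{vw}\tr(C_{vw}\,p_vNp_w).
\]
This proves (\ref{eq:support}). If $N$ is symmetric, it follows that
$N\in\cL_F$, and hence $N\in\cS_K$.
\end{proof}

\section{The refinement criterion}\label{sec:criterion}

We now decompose the PSD stresses of the closure. Let $X$ be generic, and let
$K$ be a PSD element of $\cS_{\bar F}(X)$ of maximal rank. Its image $D$
contains the image of every PSD element of $\cS_{\bar F}(X)$. Write $K=u^Tu$
with $u\in\Hom(V,D)$ surjective. Then $\cN=\cN_K$, formed with respect to
$\bar F$, equals $u^T\cA u$ for a unital algebra $\cA\subseteq\End(D)$ that is
closed under transposition. By the structure theorem for such algebras (see,
e.g., \cite{MKKK}), there is an orthogonal decomposition
\[
D=\bigoplus_iP_i^{h_i},\qquad \cA=\bigoplus_iM_{h_i}(\D_i'),
\]
where each $\D_i'\subseteq\End(P_i)$ is a copy of $\R$, $\mathbb C$ or
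$\mathbb H$ on which transposition is conjugation. Let
$U_{i\alpha}\in\Hom(V,P_i)$, $1\le\alpha\le h_i$, be the components of $u$, and
put
\[
H_i=\bigoplus_\alpha\D_i'U_{i\alpha},\qquad
\cN_i=\spn\{U^TU':U,U'\in H_i\},\qquad W_i'=\Hom(W,P_i).
\]

\begin{lem}\label{lem:facts}
The decomposition has the following properties.
\begin{enumerate}
\item[(a)] We have $\cN=\bigoplus_i\cN_i$, ranks add over the summands, and
nonzero elements of $\cN_i$ have rank at least $\dim P_i$. The PSD elements of
$\cS_{\bar F}(X)$ are the sums of operators $U^TU$ with $U\in\bigcup_iH_i$.
\item[(b)] The values $U_{i\alpha}x\in W_i'$ can be prescribed arbitrarily and
simultaneously by a choice of $x\in\Hom(W,V)$.
\item[(c)] Let $K'\in\cN$ be PSD. If $N_1,N_2\in\cN$ and their transposes have
image in $\im K'$, then $N_1K'^+N_2\in\cN$.
\item[(d)] Let $Z\in\Hom(V,P)$ be surjective, with $\dim P=\dim P_i$ and
$Z^TZ\in\cN_i$. Then $\{U\in\Hom(V,P):Z^TU\in\cN\}=OH_i$ for an isometry
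$O\in\Hom(P_i,P)$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (a) follows from Theorem~\ref{thm:algebra} and the fact that PSD elements
of $\cA$ have square roots in $\cA$. Part (b) holds because $u$ is surjective.
In (c), write $K'=u^Tgu$ and $N_j=u^Ta_ju$. The product does not depend on the
choice of a generalized inverse of $K'$, so it equals $u^Ta_1g^+a_2u$, and
$g^+\in\cA$. In (d), $Z^TZ$ corresponds to a Hermitian matrix of rank one over
$\D_i'$. After a unitary change of basis of $H_i$ we have
$Z^TZ=\lambda^2U_{i1}^TU_{i1}$, so $Z=\lambda OU_{i1}$. Finally,
$U_{i1}^TU\in\cN$ holds exactly for $U\in H_i$.
\end{proof}

By (c), $\cN$ does not depend on the choice of $K$. Neither do the $\cN_i$,
which are its minimal ideals under the product $N_1K^+N_2$. By (d), $H_i$ is
determined up to an isometry of $P_i$.

Let $\beta_i$ be the dimension of $W_i'$ over $\D_i'$. Condition (ii) of
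Definition~\ref{def:model} implies that $\beta_i\ge1$ and that $\Hom(V_v,P_i)$
has dimension at most $\beta_i$ over $\D_i'$. We call the factor $i$
\emph{large} if $h_i>\beta_i$. By (b), these are the factors in which some
nonzero $U\in H_i$ annihilates one further generic observation.

If there are large factors, they define the \emph{refinement} $\M'$ of $\M$ at
$X$. It has one layer, with algebra $\D_i'$, for each large $i$:
\[
V'^i=\bigoplus_{v}H_ip_v\subseteq\Hom(V,P_i),\qquad
V'_v=\bigoplus_{i\text{ large}}H_ip_v,\qquad
W'=\bigoplus_{i\text{ large}}W_i'.
\]
These spaces carry the trace inner product. For $e\in F$ define
$C_e'\in\Sym(V')$ by the quadratic form
\[
\langle U,C_e'U\rangle=\sum_i\langle C_e,U_i^TU_i\rangle,\qquad
U=(U_i)\in V',
\]
and put $F'=\{e\in F:C_e'\ne0\}$. The conditions of
Definition~\ref{def:model} hold. By (\ref{eq:support}), we have $C_e'=0$ for
$e\in\bar F$. That is,
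\begin{equation}\label{eq:progress}
F'\subseteq F\setminus\bar F,\qquad\text{and}\qquad
U^TU\in\cL_{\bar F}\quad\text{for all }U\in V'^i.
\end{equation}

The criterion rests on the next two propositions, which are proved in
Sections~\ref{sec:empty} and~\ref{sec:large}.

\begin{prop}\label{prop:empty}
If $\bar F=\emptyset$, then $\M$ fails at $n$.
\end{prop}

\begin{prop}\label{prop:refine}
Let $X_0$ be a generic sample of size $n$. If $X_0$ has no large factor, then
$\M$ does not fail at $n+1$. Otherwise the refinement $\M'$ at $X_0$ is proper,
and
\begin{enumerate}
\item[(i)] if $\M'$ fails at $n$, then $\M$ fails at $n$;
\item[(ii)] if $\M$ fails at $n+1$, then $\M'$ fails at $n+1$.
\end{enumerate}
\end{prop}

\begin{alg}\label{alg}
Given $G$ and $1\le n<m$, start with the block model of $G$ and repeat the
following steps.
\begin{enumerate}
\item Draw a new standard Gaussian sample $X_0$ of size $n$ and compute
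$\bar F$.
\item If $\bar F=\emptyset$, stop with the answer \textsc{low}.
\item If $X_0$ has no large factor, stop with the answer \textsc{high}.
\item Replace the model by its refinement at $X_0$.
\end{enumerate}
\end{alg}

By an \emph{operation} we mean an arithmetic operation or comparison of real
numbers, a Gaussian draw, or the factorization of a univariate polynomial over
$\R$.

\begin{theorem}[Refinement criterion]\label{thm:main}
Let $G$ be a graph on $m$ vertices. With probability one,
Algorithm~\ref{alg} stops after a number of operations polynomial in $m$, and
the following hold.
\begin{enumerate}
\item[(i)] If the answer is \textsc{low}, then for $n$ observations the MLE
fails to exist with positive probability.
\item[(ii)] If the answer is \textsc{high}, then for $n+1$ observations the
MLE exists almost surely.
\end{enumerate}
Consequently, polynomially many operations produce, with probability one, an
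integer $\mu$ with
\[
\mlt(G)\le\mu\le\min\{\gcr(G),\,\mlt(G)+1\}.
\]
\end{theorem}

\begin{proof}
Almost surely, every sample drawn is generic for the current model. By
(\ref{eq:progress}), each execution of Step~4 removes a pair from $F$. So there
are at most $\binom m2+1$ rounds. Each takes polynomially many operations, by
Proposition~\ref{prop:cost} below.

If the answer is \textsc{low}, the last model fails at $n$ by
Proposition~\ref{prop:empty}. By Proposition~\ref{prop:refine}(i), so do all
earlier ones. If the answer is \textsc{high}, the last model does not fail at
$n+1$. By Proposition~\ref{prop:refine}(ii), neither do the earlier ones. This
proves (i) and (ii).

Run the algorithm for $n=1,\dots,m-1$. Let $\nu$ be the first value with answer
\textsc{high}, or $\nu=m$ if there is none. Since $1\le\mlt(G)\le m$, we get
$\nu\le\mlt(G)\le\nu+1$. Take $\mu=\min\{\nu+1,\gcr(G)\}$, where $\gcr(G)$ is
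found by computing the stresses of random samples.
\end{proof}

\begin{ex}
Let $G$ consist of two cliques $A$ and $B$ of size $a$ with $A\cap B=\{1,2\}$,
from which the edge $12$ has been deleted. Let $3\le n\le a-1$. The stresses
are the sums $K^A+K^B$ of stresses of the two cliques with
$K^A_{12}+K^B_{12}=0$. The closure restores the edge $12$ and no other. There
are two factors, each with $P_i=\R$, $h_i=a-n$ and $\beta_i=1$. If $n\le a-2$,
both are large. The refinement then has $V'=\R^A\oplus\R^B$ and the single
constraint $K^A_{12}+K^B_{12}=0$. Its closure is empty, so the answer is
\textsc{low}. If $n=a-1$, no factor is large and the answer is \textsc{high}.
\end{ex}

\section{Models with empty closure}\label{sec:empty}

We call $F$ \emph{independent} if, for generic $X$, the compressions of the
$C_e$, $e\in F$, to $H(X)$ are linearly independent. The first two lemmas
extend known results on frameworks to block models. Lemma~\ref{lem:degree}
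follows the degree argument of~\cite{GHT}, together with Connelly's
observation~\cite{Connelly} that equivalent frameworks inherit the stresses of
a generic one. Lemma~\ref{lem:lss} uses the construction of Lov\'asz, Saks and
Schrijver~\cite{LSS} in the manner of~\cite{CGT}.

\begin{lem}\label{lem:degree}
Suppose that $F$ is independent and that $Y=\im X$ for generic $X$. Then a
generic $X$ has a stress with kernel $\im X$.
\end{lem}

\begin{proof}
Let $K$ be a stress of maximal rank, and suppose that $Y_K=\ker K$ is larger
than $\im X$. The maximal rank is the same at nearby samples. So the derivative
of any smooth family of stresses through $K$ has zero compression to $Y_K$.
This applies to $\dot K$ in (\ref{eq:variation}). It also applies to each
stress $K_1$ of $X$, by the family $K+tK_1$.

Call a layer $i$ \emph{strict} if $Y_K^i\ne(\im X)^i$, and let $r_i$ be the
dimension of $(\im X)^i$ over $\D_i$. Let $\Delta$ be the set of
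$Z\in\Sym(Y_K)$ that are PSD of $\D_i$-rank at most $r_i$ on each strict layer.
Let $\Delta_0\subseteq\Delta$ be the closed subset where one of these ranks is
less than $r_i$. The PSD matrices of size $k$ and rank $r$ over $\D$ form a
manifold of dimension $r+(rk-\binom{r+1}2)\dim\D$. Hence
$\Delta\setminus\Delta_0$ is a manifold, and $\Delta_0$ has codimension at
least two. Let $\pi$ be the orthogonal projection onto $\cL_F$, and consider
\[
\pi:\Delta\longrightarrow\Omega:=\pi(\Sym(Y_K)).
\]

\emph{The differential at $XX^T$ is bijective.} The tangent vectors are
$EX^T+XE^T$ with $E\in\Hom(W^n,Y_K)$. They have zero compression to $H$, so
$\pi$ is injective on them by independence. If $L\in\cL_F$ is orthogonal to all
of them, then $\im(LX)\subseteq\im K$, say $LX=-KE'$. By (\ref{eq:variation}),
$L$ is the sum of some $\dot K$ and a stress. So $L$ has zero compression to
$Y_K$ and is orthogonal to $\Omega$.

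\emph{The point $\pi(XX^T)$ has no other preimage.} Let $\mathcal V$ be the
real Zariski closure of the image of the map $X_1\mapsto\pi(X_1X_1^T)$ on
$\Hom(W^n,V)$. It contains $\pi(X_1QX_1^T)$ for all positive definite $Q$, and
hence for all $Q\in\Sym(W^n)$. Since $X$ is generic, the differential at $X$
maps onto the Zariski tangent space of $\mathcal V$. So every stress $K_1$ of
$X$ is the gradient at $\pi(XX^T)$ of a polynomial vanishing on $\mathcal V$.
Let $Z\in\Delta$ satisfy $\pi(Z)=\pi(XX^T)$. As $Z$ has the form $X_1QX_1^T$,
the curve $\pi((I+tg)Z(I+tg)^T)$ lies in $\mathcal V$ for every $g\in\End(V)$.
Differentiation gives $K_1Z=0$. Thus $\im Z\subseteq Y=\im X$. So $Z-XX^T$ is a
combination of the $C_e$ with zero compression to $H$, and $Z=XX^T$.

\emph{The map is proper and misses an open set.} The projection onto a layer
belongs to $\cL_F$, so $\pi(Z)$ determines the trace of $Z$ on each layer. This
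bounds $Z$ on the strict layers. The remaining part of $Z$ lies in
$\Sym(\im X)$, where $\pi$ is injective. So the map is proper. It misses the
open half-space of $\Omega$ on which the trace of a given strict layer is
negative.

The set $\pi(\Delta_0)$ is closed and semialgebraic of codimension at least
two, so its complement in $\Omega$ is connected. Over this complement $\pi$ is
a proper smooth map between manifolds of equal dimension. Hence all regular
values have the same number of preimages modulo $2$. We have found a regular
value with one preimage and another with none, a contradiction.
\end{proof}

\begin{lem}\label{lem:lss}
Suppose that $F$ is independent and that a generic $X$ has a stress with kernel
$\im X$. Then every $X$ in some nonempty open set has a stress that is positive
definite on $H(X)$.
\end{lem}

\begin{proof}
Fix a module $R$ isomorphic to $H$. Write the given stress as $z_0^TB_0z_0$,
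with $z_0\in\Hom(V,R)$ surjective and $B_0\in\Sym(R)$ invertible. For general
$(B,z)$ put $z_v=zp_v$. Then
\[
\langle C_{vw},z^TBz\rangle=2\langle z_v,Bz_wC_{vw}\rangle,\qquad
zC_{vw}z^T=z_wC_{vw}z_v^T+(z_wC_{vw}z_v^T)^T.
\]
The operators $z_0C_ez_0^T$ are linearly independent. So at $(B_0,z_0)$, for
each fixed $v$, the maps $Bz_wC_{vw}\in\Hom(V_v,R)$ with $vw\in F$ are linearly
independent.

Given $(B,y)\in\Sym(R)\times\Hom(V,R)$, define $z_1,\dots,z_m$ in turn. Let
$z_v$ be the projection of $yp_v$ onto the orthogonal complement of the maps
$Bz_wC_{vw}$ with $w<v$ and $vw\in F$. This defines a rational map $z(B,y)$
that is regular at $(B_0,z_0)$, has value $z_0$ there, and satisfies
$z^TBz\in\cL_F$. On a nonempty Zariski open set of pairs $(B,y)$, the map $z$
is surjective and the $zC_ez^T$ are linearly independent. This set contains a
pair with $B$ positive definite. The linear equations
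$\langle zC_ez^T,B\rangle=0$ in $B$ are independent, so they keep a positive
definite solution under all small changes of $z$. The corresponding modules
$\im z^T$ include $H(X)$ for an open set of samples $X$.
\end{proof}

\begin{lem}\label{lem:conic}
Let $X$ be generic and $A\in\spn\{C_e:e\in F\}$. If the compression $A_0$ of
$A$ to $H$ has image in $Y$, then $A\in\cQ_F(X)$.
\end{lem}

\begin{proof}
The operators $A$ with this property form a space of locally constant
dimension. So along $X+tE$ we can extend $A$ smoothly in the form
$A=A_0+XZ^T+ZX^T$, with $A_0=\Pi A_0\Pi$ and $\Pi$ the projection onto $Y$. For
a fixed stress $K$ of $X$ we have $K\Pi=0$, and hence
$0=\langle K,\dot A\rangle=2\langle KZ,E\rangle$. Since $E$ is arbitrary,
$KZ=0$. Therefore $KA=0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:empty}]
Call $F$ \emph{good} if it is independent and satisfies the conclusion of
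Lemma~\ref{lem:lss}. The empty set is good, and $H\ne0$. So it suffices to show
that $F$ is good whenever $F^*$ is.

Choose a generic $X$ for which some $K'\in\cS_{F^*}(X)$ is positive definite on
$H$. If a combination of the $C_e$, $e\in F$, has zero compression to $H$, then
by Lemma~\ref{lem:conic} it involves only pairs in $F^*$, and so it is zero.
Thus $F$ is independent.

Let $Y$ be the shared kernel for $F$, and let $A_0$ be the projection onto
$Y\cap H$. Within $\Sym(H)$, the space $\cS_F(X)$ is the orthogonal complement
of the compressions of the $C_e$. Since $A_0\perp\cS_F(X)$, it is the
compression of some combination $A$ of the $C_e$. By Lemma~\ref{lem:conic}, $A$
involves only pairs in $F^*$. Hence
$\langle A_0,K'\rangle=\langle A,K'\rangle=0$, which forces $A_0=0$. So
$Y=\im X$, and $F$ is good by Lemmas~\ref{lem:degree} and~\ref{lem:lss}.
\end{proof}

\section{Large factors}\label{sec:large}

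The PSD stresses of two generic samples can look very different. We now show
that their large factors do not. The key point is that the spaces $V'^i$,
although constructed from one sample $X_0$, produce stresses for all samples.

\begin{lem}\label{lem:linear}
Let $i$ be a large factor of a generic sample $X_0$. Then the map
$V'^i\to\Hom(W^n,P_i)$, $U\mapsto UX_0$, is surjective and has kernel $H_i$.
\end{lem}

\begin{proof}
The kernel contains $H_i$. Conversely, let $U$ be in the kernel. By
(\ref{eq:progress}), $(U+U')^T(U+U')$ is a PSD element of $\cS_{\bar F}(X_0)$
for each $U'\in H_i$. Taking $U'=0$ shows that $U$ vanishes on $\ker u$, so
$U=\sum a_{j\gamma}U_{j\gamma}$ with $a_{j\gamma}\in\Hom(P_j,P_i)$. It also
follows that $U_{i\alpha}^TU+U^TU_{i\alpha}\in\cN$. For
$(j,\gamma)\ne(i,\alpha)$, the corresponding element of $\cA$ has the block
$a_{j\gamma}$ in position $((i,\alpha),(j,\gamma))$. Hence $a_{j\gamma}=0$ if
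$j\ne i$, and $a_{j\gamma}\in\D_i'$ if $j=i$. Since $h_i\ge2$, this covers
every $(j,\gamma)$, and $U\in H_i$.

For surjectivity we distinguish two cases.

\emph{Case 1: $\beta_i=1$.} Each nonzero layer of $P_i$ contributes a nonzero
summand to $W_i'$, so $P_i$ lies in a single layer. Also, $H_ip_v$ is either
zero or all of $\Hom(V_v,P_i)$. Hence $V'^i=\Hom(V_T,P_i)$, where
$V_T=\bigoplus_{v\in T}V_v$ for some $T\subseteq[m]$. In the layer of $P_i$,
the component $W^n\to V_T$ of $X_0$ is a generic matrix, and so it is injective
or surjective. It is not surjective, because $H_i\ne0$. So it is injective,
which proves the claim.

\emph{Case 2: $\beta_i\ge2$.} Then $h=h_i\ge3$. Write $U_\alpha=U_{i\alpha}$.
Each map $H_i\to H_ip_v$ has a nonzero kernel, since $h>\beta_i$. So its
restriction to a generic $\D_i'$-hyperplane is still surjective. After a
unitary change of basis we may therefore assume that
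\[
H^0=\bigoplus_{\alpha\ge2}\D_i'U_\alpha
\qquad\text{satisfies}\qquad H^0p_v=H_ip_v\quad\text{for all }v.
\]
Let $\varepsilon\in\Hom(W^n,P_i)$. By Lemma~\ref{lem:facts}(b), there is an $E$
with $U_1E=\varepsilon$ and $H^0E=0$. Put $X_t=X_0+tE$ for small $t$. Since
$X_0$ is generic, the spaces $\cN_j(X_t)$ vary continuously, and the dimensions
of $P_j(X_t)$, $H_j(X_t)$ and $H_j(X_t)p_v$ are constant.

For $U\in H^0$, the operator $U^TU$ is a PSD element of $\cS_{\bar F}(X_t)$,
and so lies in $\cN(X_t)$. These operators span the Hermitian part of a copy of
$M_{h-1}(\D_i')$. As $h-1\ge2$, that algebra is generated by its Hermitian
part. So Lemma~\ref{lem:facts}(c) at $X_t$, with
$K'=\sum_{\alpha\ge2}U_\alpha^TU_\alpha$, shows that $U^TU'\in\cN(X_t)$ for all
$U,U'\in H^0$. Consequently
\[
\tilde H(t):=\{U\in\Hom(V,P_i):U_2^TU\in\cN(X_t)\}\supseteq H^0.
\]
By continuity, the component of $U_2^TU_2$ in $\cN_i(X_t)$ is nonzero. Since
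$U_2^TU_2$ has rank $\dim P_i$, Lemma~\ref{lem:facts}(a) shows that it lies in
$\cN_i(X_t)$. By Lemma~\ref{lem:facts}(d), $\tilde H(t)=O_tH_i(X_t)$ for an
isometry $O_t$.

So the dimensions of $\tilde H(t)$ and $\tilde H(t)p_v$ are constant. The first
fact implies that $\tilde H(t)\to\tilde H(0)=H_i$ as $t\to0$. The second,
together with $\tilde H(t)p_v\supseteq H^0p_v=H_ip_v$, implies that
$\tilde H(t)\subseteq V'^i$. Choose $U(t)\in\tilde H(t)$ with $U(t)\to U_1$.
Since $U(t)X_t=0$, we have
\[
U(t)E=-t^{-1}U(t)X_0\in V'^iX_0\qquad\text{for }t\ne0.
\]
Letting $t\to0$ gives $\varepsilon\in V'^iX_0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:refine}]
Suppose first that $X_0$ has a large factor. For $x\in\Hom(W,V)$ define
$\hat x\in\Hom(W',V')$ by $\hat x^TU=Ux$, layer by layer. Define $\hat X$ for a
sample $X$ in the same way, and put $H'(X)=\ker\hat X^T$. By
Lemma~\ref{lem:linear}, $\hat X_0$ is injective and
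$H'(X_0)=\bigoplus_{i\text{ large}}H_i\ne0$. So $\M'$ is proper.

Call $X$ \emph{regular} if $\hat X$ is injective and $x\mapsto\hat x^T|_{H'(X)}$
maps $\Hom(W,V)$ onto $\Hom(H'(X),W')$. This is a Zariski open condition, and
$X_0$ satisfies it by Lemma~\ref{lem:facts}(b).

Let $\Phi$ be the linear map that sends the rank one operator $U\otimes U$ on
$V'$ to $\sum_iU_i^TU_i\in\Sym(V)$. It preserves traces and positive
semidefiniteness, and $\langle C_e,\Phi(\kappa)\rangle=\langle
C_e',\kappa\rangle$. For PSD $\kappa\in\Sym(V')$ we thus have
\begin{equation}\label{eq:transfer}
\kappa\in\cL_{F'}\iff\Phi(\kappa)\in\cL_F,\qquad\qquad
\kappa\hat x=0\iff\Phi(\kappa)x=0.
\end{equation}

\emph{Step 1: proof of} (i). Consider tuples $Z=(Z_{i\alpha})$ with
$Z_{i\alpha}\in V'^i$, where $i$ is large and $\alpha\le h_i$. Let $X(Z)$ be
the orthogonal projection of $X_0$ onto the solution space of the linear
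equations $Z_{i\alpha}X=0$. At $Z=(U_{i\alpha})$ these equations are
independent by Lemma~\ref{lem:facts}(b). So $X(Z)$ is given by a rational map
that is defined at this tuple, with value $X_0$. For $Z$ in a nonempty Zariski
open set, $\widehat{X(Z)}$ is injective and the $Z_{i\alpha}$ are independent
over $\D_i'$. They then span $H'(X(Z))$, by dimension. Hence the modules
$H'(X)$ with $\hat X$ injective are dense in the Grassmannian of submodules of
$V'$ isomorphic to $H'(X_0)$.

If $\M'$ fails at $n$, the samples $X'$ with a nonzero PSD stress form a
semialgebraic set of positive measure, which has interior. Membership in this
set depends only on $\ker X'^T$. So $\hat X$ belongs to it for all $X$ in some
nonempty open set. By (\ref{eq:transfer}), $\M$ fails at $n$.

\emph{Step 2: only large factors survive another observation.} For generic $X$,
let $\cJ(X)$ be the space of symmetric elements in the sum of the large
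$\cN_j(X)$. We claim that, for almost every $x\in\Hom(W,V)$,
\begin{equation}\label{eq:survive}
K\in\cS_{\bar F}(X),\quad K\text{ PSD},\quad Kx=0
\qquad\Longrightarrow\qquad K\in\cJ(X).
\end{equation}
Indeed, if the factor $j$ of $X$ is not large, then by
Lemma~\ref{lem:facts}(b) the vectors $U_{j\alpha}x$ are independent over
$\D_j'$ for almost every $x$. So no nonzero $U\in H_j(X)$ has $Ux=0$, and
(\ref{eq:survive}) follows from Lemma~\ref{lem:facts}(a).

\emph{Step 3: the refinement at $X_0$ describes $\cJ(X)$.} Let $X$ be generic
and regular, and let $U\in H'(X)$ lie in one layer. Since $h_i>\beta_i$ in each
layer of $V'$, there is an $x$ such that $Ux=0$ and $\hat x^T$ maps $H'(X)$
onto $W'$. Choose $x_k\to x$ satisfying (\ref{eq:survive}). By surjectivity,
there are $U_k\to U$ in the same layer of $H'(X)$ with $U_kx_k=0$. By
(\ref{eq:progress}) and (\ref{eq:survive}), $U_k^TU_k\in\cJ(X)$, and hence
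$U^TU\in\cJ(X)$. This shows that
\begin{equation}\label{eq:J}
\Phi(\Sym(H'(X)))\subseteq\cJ(X).
\end{equation}
Each $\kappa\in\Sym(H'(X))$ has, in each layer, an orthonormal $\D_i'$-basis of
eigenvectors $Z_{i\alpha}$, with real eigenvalues $\lambda_{i\alpha}$. Then
\[
\Phi(\kappa)=\sum_{i,\alpha}(\dim\D_i')\,\lambda_{i\alpha}\,
Z_{i\alpha}^TZ_{i\alpha}.
\]
By regularity, for each basis vector there is an $x$ that is annihilated by all
the other basis vectors but not by this one. So if $\Phi(\kappa)$ is PSD, then
$\kappa$ is PSD. In particular, $\Phi$ is injective on $\Sym(H'(X))$, and
\[
\dim\cJ(X)\ge\dim\Sym(H'(X))=\dim\cJ(X_0)\qquad\text{for almost every }X.
\]
The inequality $\dim\cJ(X)\ge\dim\cJ(X_0)$ is trivial if $X_0$ has no large
factor. So it holds for every generic $X_0$ and almost every $X$. Since
$\dim\cJ$ is locally constant at generic samples, it is the same for all of
them. Hence (\ref{eq:J}) is an equality.

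This also settles the case in which $X_0$ has no large factor. Then $\cJ(X)=0$
for all generic $X$. Since $\cS_F(X)\subseteq\cS_{\bar F}(X)$,
(\ref{eq:survive}) shows that $\M$ does not fail at $n+1$.

\emph{Step 4: proof of} (ii). Suppose that $\M$ fails at $n+1$. By Steps 2
and~3, a set of samples $(X,x)$ of positive measure has a nonzero stress of the
form $\Phi(\kappa)$ with $\kappa\in\Sym(V')$ PSD. By (\ref{eq:transfer}),
$\kappa$ is a stress in $\M'$ of $(\hat X,\hat x)g$ for every
$g\in\End(W'^{\,n+1})$.

The polynomial map $(X,x,g)\mapsto(\hat X,\hat x)g$ has surjective differential
at $(X_0,0,I)$. Indeed, after transposition, the variations of $g$ give all
maps $V'\to W'^{\,n+1}$ that vanish on $H'(X_0)$, and by regularity the
variations of $(X,x)$ give all possible restrictions to $H'(X_0)$. So this map
is a submersion almost everywhere, and preimages of null sets are null. Hence
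$\M'$ fails at $n+1$.
\end{proof}

\section{Computation}\label{sec:computation}

It remains to carry out one round of Algorithm~\ref{alg}. Finding a PSD stress
of maximal rank is a semidefinite program, but Theorem~\ref{thm:algebra} lets
us solve it exactly by algebra. The procedure is a form of facial
reduction~\cite{BW}. Splitting an algebra by random elements is a standard
technique \cite{Eberly,MKKK}.

\begin{prop}\label{prop:cost}
With probability one, each round of Algorithm~\ref{alg} takes a number of
operations polynomial in $m$.
\end{prop}

\begin{proof}
In each refinement, $\dim H'(X_0)\le\sum_ih_i\dim P_i=\dim D\le\dim H(X_0)$. So
$\dim H\le m$ throughout. Moreover, $\dim V'_v\le\dim H'(X_0)$ and
$\dim W'\le\dim H'(X_0)$. Thus all models have $\dim V\le m^2$ and
$\dim W\le m$. The closure is found by solving polynomially many linear
systems. Below, stresses are elements of $\cS_{\bar F}(X_0)$.

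We maintain a submodule $D$ that contains the images of all PSD stresses,
starting with $D=V$. Let $K$ be a random stress with image in $D$. It has
maximal rank among such stresses, so they all have zero compression to
$\ker K$. Hence every PSD stress lies in $\cS_K$. Compute the algebra
$\cA_K=\cN_KK^+$, which acts on $\im K$. It has the anti-involution
$(NK^+)^*=N^TK^+$, which satisfies $Ka^T=a^*K$.

The radical of $\cA_K$ is the kernel of the form $\tr(ab)$. Suppose that it is
nonzero, and let $r\ne0$ lie in its last nonzero power. That power is an ideal
which is stable under $*$ and has square zero. So for $K_1=aK\in\cS_K$ we have
$rK_1r^T=rar^*K=0$. If $K_1$ is PSD, then $rK_1=0$. We replace $D$ by the
smaller module $\im K\cap\ker r$ and start again. After at most $\dim V$
repetitions, $\cA_K$ is semisimple (possibly zero).

Write the identity of $\cA_K$ as a sum of primitive idempotents $e_j$. To do
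so, split an idempotent $e$ by factoring the minimal polynomial of a random
element of $e\cA_Ke$. If $\dim e\cA_Ke>4$, this polynomial is squarefree of
degree at least three, and hence reducible. Otherwise the problem has bounded
size.

By Theorem~\ref{thm:algebra}, the space $\cS_j=e_j\cS_Ke_j^T$ consists of
stresses. All its nonzero elements have image $\im e_j$, because $e_j\cA_K$ is
a minimal right ideal. If $\cS_j$ contains a nonzero PSD element $K_j$, then
$\dim\cS_j=1$. Otherwise a real pencil through $K_j$ would contain a nonzero
element of smaller rank. So we can find all such $K_j$ by inspecting the
one-dimensional $\cS_j$. Every PSD stress $K'$ satisfies
$\im K'\subseteq\sum_j\im(e_jK'e_j^T)$. Therefore the sum of the $K_j$ is a PSD
stress of maximal rank.

Finally, form the algebra $\cA$ of Section~\ref{sec:criterion} from this
stress. The spectral projections $q_\alpha$ of a random symmetric element of
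$\cA$ are primitive. The nonzero spaces $q_\alpha\cA q_\gamma$ determine the
factors, the division algebras, and the isometries between the copies of each
$P_i$. The refinement is then obtained by linear algebra.
\end{proof}

\section{Conclusion}

The elimination criterion ignores the signature of stresses, and can therefore
overestimate the required sample size quadratically. Theorem~\ref{thm:main}
shows that the relevant information about signatures can be read from random
samples, at the cost of at most one observation. The reason is that the PSD
stresses which survive one more observation come from linear families that do
not depend on the sample.

Two questions remain open. The first is whether the last observation can be
saved, so that $\mlt(G)$ is computed exactly. The loss occurs where we discard
the factors with $h_i\le\beta_i$, for which we cannot prove
Lemma~\ref{lem:linear}. Both values allowed by the proof of
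Theorem~\ref{thm:main} occur: complete graphs have $\mlt(G)=\nu$, while the
union of two disjoint edges has $\nu=1$ and $\mlt(G)=2$. The second question
concerns bit complexity. We count exact operations on real numbers, and we have
not bounded the degrees of the algebraic numbers that successive refinements
may introduce.

\end{document}
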